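\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hexagonal circle patterns $Z^c$ and positivity of
generalized Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Agafonov and Bobenko
that the hexagonal circle pattern $Z^c$ is an immersion for $0<c<2$ and
all positive intersection angles. The pattern is expressed through
quotients of generalized Vandermonde determinants, and the quotients
that give the radii are shown to be averages of positive functions.
No Painlev\'e or Riccati equations, special functions or asymptotics
are needed.
\end{abstract}

\section{Introduction. The hexagonal $Z^c$ and its immersion property}

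Circle patterns serve as discrete models of conformal maps. The subject
grew out of the approximation of the Riemann mapping by circle packings,
proposed by Thurston and justified in \cite{RS}. Patterns of overlapping
circles, such as Schramm's square grid patterns \cite{Sch} and the
hexagonal patterns of Bobenko and Hoffmann \cite{BH}, are governed by
integrable lattice equations, and both classes contain an analog of the
power function $z^c$.

These analogs are defined by a recursion which does not visibly prevent
the image from folding over. That no folding occurs was proved in
\cite{AB0} for the orthogonal square grid and by Agafonov and Bobenko
\cite{AB} in the hexagonal case. Embeddedness for square grids was
obtained in \cite{A,A1}. B\"ucking \cite{Bu} built on these results in
her study of rigidity and of quasicrystallic patterns. The proof in
\cite{AB} derives a system of equations for the radii and reduces their
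positivity to two lattice lines. On these lines, a shooting argument for
a discrete Painlev\'e equation shows that some initial value gives
positive radii. The value is then identified from the asymptotics of the
hypergeometric solution of a discrete Riccati equation, with right
angles treated separately.

Closed expressions for the square grid $Z^c$ are also known. Ando, Hay,
Kajiwara and Masuda \cite{AHKM} wrote it through determinants of
hypergeometric functions, and Bobenko and Its \cite{BI} related it to
orthogonal polynomials. The hexagonal equations were connected with the
Garnier system in \cite{JKMN}. To our knowledge, these descriptions have
not led to a proof of immersedness for $0<c<2$. In this paper we give an
elementary formula from which the sign of the radii can be read off.

We recall the setting of \cite{BH,AB}. Put
$$
Q=\{(k,l,m)\in{\mathbb Z}^3:\ k\ge0,\ l\ge0,\ m\le0\},\qquad
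Q_H=\{(k,l,m)\in Q:\ |k+l+m|\le1\}.
$$
Fix $\alpha_1,\alpha_2,\alpha_3>0$ with $\alpha_1+\alpha_2+\alpha_3=\pi$,
and write
$$
q(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)}.
$$
A map $z:Q\to{\mathbb C}$ is subjected to the cross-ratio equations
\begin{equation}\label{cross}
\begin{aligned}
q(z_{k,l,m},z_{k,l+1,m},z_{k-1,l+1,m},z_{k-1,l,m})&=e^{-2i\alpha_1},\\
q(z_{k,l,m},z_{k,l,m-1},z_{k,l+1,m-1},z_{k,l+1,m})&=e^{-2i\alpha_2},\\
q(z_{k,l,m},z_{k+1,l,m},z_{k+1,l,m-1},z_{k,l,m-1})&=e^{-2i\alpha_3}
\end{aligned}
\end{equation}
on the unit squares of $Q$, and to the constraint
\begin{equation}\label{constraint}
\begin{aligned}
c\,z_{k,l,m}={}&2k\,\frac{(z_{k+1,l,m}-z_{k,l,m})(z_{k,l,m}-z_{k-1,l,m})}
{z_{k+1,l,m}-z_{k-1,l,m}}\\
&+2l\,\frac{(z_{k,l+1,m}-z_{k,l,m})(z_{k,l,m}-z_{k,l-1,m})}
{z_{k,l+1,m}-z_{k,l-1,m}}\\
&+2m\,\frac{(z_{k,l,m+1}-z_{k,l,m})(z_{k,l,m}-z_{k,l,m-1})}
{z_{k,l,m+1}-z_{k,l,m-1}},
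\end{aligned}
\end{equation}
in which terms with zero coefficient are omitted.

\begin{definition}{\rm\cite{BH}}
For $0<c<2$, the hexagonal circle pattern $Z^c$ is the restriction to
$Q_H$ of the solution of (\ref{cross}),(\ref{constraint}) with
\begin{equation}\label{initial}
z_{1,0,0}=1,\qquad z_{0,1,0}=e^{ic(\alpha_2+\alpha_3)},\qquad
z_{0,0,-1}=e^{ic\alpha_3}.
\end{equation}
\end{definition}

The vertices with $k+l+m=0$ go to the centers of the circles, and those
with $k+l+m=\pm1$ go to their intersection points. The images of the
unit squares of $Q_H$ are called {\it elementary quadrilaterals}.

\begin{definition}
A map $z:Q_H\to{\mathbb C}$ is an immersion if adjacent elementary
quadrilaterals have disjoint interiors.
\end{definition}

We understand adjacency in the widest sense: the two unit squares have a
common vertex. Our aim is a new proof of the main theorem of \cite{AB}.

\begin{theorem}\label{main}
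For all $0<c<2$ and all positive $\alpha_1,\alpha_2,\alpha_3$ with sum
$\pi$, the hexagonal $Z^c$ is an immersion.
\end{theorem}

The idea is to give every lattice step its own direction. A vertex of
$Q$ is then replaced by a list of angles, and $Z^c$ by a symmetric
analytic function of these angles. In section \ref{secDet} this function
is built from determinants, whose positivity is stated as Proposition
\ref{positive}. Section \ref{secEuc} deduces immersedness from this
positivity, and section \ref{secPos} proves it. Section \ref{secRem}
contains some remarks.

The argument uses no earlier result on $Z^c$. The existence of the
solution and the kite form of the quadrilaterals, which \cite{AB} takes
from \cite{BH}, are obtained along the way. The only tools quoted are
two classical determinant identities, which are stated where they are
used.

\section{Discrete $Z^c$ via generalized Vandermonde determinants}
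\label{secDet}

Fix an open interval $I$ of length $\pi$ containing $0$ and
$\alpha_2+\alpha_3$. For $|\eps|<1/2$ and a list
$S=(\theta_1,\dots,\theta_N)\in I^N$ define
\begin{equation}\label{tau}
D_\eps(S)=\det\left(e^{i\lambda_n\theta_j}\right)_{j,n=1}^N,\qquad
\lambda_n=N-n-(-1)^n\eps,\qquad
\tau_\eps(S)=\frac{D_\eps(S)}{D_0(S)},
\end{equation}
with $D_\eps(\emptyset)=1$. The function $D_\eps$ is entire and
antisymmetric, hence divisible by $\prod_{j<n}(\theta_j-\theta_n)$. For
the Vandermonde determinant
$D_0=\prod_{j<n}(e^{i\theta_j}-e^{i\theta_n})$, the quotient by this
product has no zeros in $I^N$. So $\tau_\eps$ is a symmetric analytic
function on all of $I^N$, including lists with repeated entries.

\begin{proposition}\label{positive}
If $|\eps|<1/2$ and $S\in I^{2d}$, then $\tau_\eps(S)$ is real and
$$\tau_\eps(S)\ge\left(\tfrac12\cos\pi\eps\right)^d>0.$$
\end{proposition}

The proof, given in section \ref{secPos}, uses nothing but definition
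(\ref{tau}). In this section and the next we put
$$
\eps=\frac{c-1}{2},\qquad F=\tau_\eps,\qquad G=\tau_{-\eps}.
$$
Given a list $S$ and $\theta,\varphi\in I$, let $a=e^{i\theta}$ and
$b=e^{i\varphi}$. For a function $f$ of lists we abbreviate $f(S)$,
$f(S,\theta)$, $f(S,\varphi)$, $f(S,\theta,\varphi)$ to $f$, $f_a$,
$f_b$, $f_{ab}$.

\begin{lemma}\label{bilinear}
The functions $F$ and $G$ satisfy
\begin{equation}\label{bil}
(a+b)F_aG_b=aF_{ab}G+bFG_{ab},
\end{equation}
and they vanish on no list.
\end{lemma}

\noindent{\it Proof:} The Desnanot--Jacobi identity says that, for rows
$j<j'$ and columns $n<n'$ of a square matrix $M$,
$$
\det M\cdot M^{jj'}_{nn'}=M^j_nM^{j'}_{n'}-M^j_{n'}M^{j'}_n,
$$
where the indices show the rows and columns deleted to form a minor.
Apply it to the matrix of $D_\eps(S,\theta,\varphi)$, its last two rows,
and its first and last columns. Deleting the first column replaces
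$\eps$ by $-\eps$. Deleting the last column leaves an extra factor
$e^{i\theta_j}$ in the row of $\theta_j$. After cancelling the common
factors we get
$$
D_\eps(S,\theta,\varphi)D_{-\eps}(S)=
aD_\eps(S,\theta)D_{-\eps}(S,\varphi)-bD_\eps(S,\varphi)D_{-\eps}(S,\theta).
$$
Let all entries be distinct. Dividing this identity, for $\eps$ and for
$-\eps$, by the same identity for $\eps=0$ gives
$$
(a-b)F_{ab}G=aF_aG_b-bF_bG_a,\qquad
(a-b)FG_{ab}=aF_bG_a-bF_aG_b.
$$
Multiply the first equation by $a$ and the second by $b$, add them, and
divide by $a-b$. The result is (\ref{bil}), which extends to repeated
entries by continuity.

On lists of even length $F$ and $G$ are positive by Proposition
\ref{positive}. For such a list $S$, equation (\ref{bil}) with
$\varphi=\theta$ reads $2F_aG_a=F_{aa}G+FG_{aa}>0$. Hence $F$ and $G$ do
not vanish on lists of odd length either. Q.E.D.

\medskip

Thus $w=F/G$ is analytic, symmetric, nowhere zero, and positive on lists
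of even length. Multiplying (\ref{bil}) by $F_b/(GG_bG_{ab})$ we find
$$
b\,ww_b+a\,w_bw_{ab}=(a+b)\frac{F_aF_b}{GG_{ab}}.
$$
The right-hand side is symmetric in $\theta$ and $\varphi$, and therefore
\begin{equation}\label{hirota}
a\,ww_a+b\,w_aw_{ab}=b\,ww_b+a\,w_bw_{ab}.
\end{equation}
Define a function $\zeta$ of lists recursively by
\begin{equation}\label{edge}
\zeta(\emptyset)=0,\qquad \zeta_a-\zeta=a\,ww_a .
\end{equation}
By (\ref{hirota}) and the symmetry of $w$, interchanging two consecutive
entries does not change $\zeta$. So $\zeta$ is symmetric and analytic.
For $(k,l,m)\in Q$, let $S_{k,l,m}$ be the list in which $0$ occurs $k$
times, $\alpha_2+\alpha_3$ occurs $l$ times, and $\alpha_3$ occurs $-m$
times.

\begin{theorem}\label{formula}
The map $z_{k,l,m}=\zeta(S_{k,l,m})$ is the unique solution of
(\ref{cross}),(\ref{constraint}),(\ref{initial}) on $Q$.
\end{theorem}

\noindent{\it Proof:} For a list with one entry,
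$w(\theta)=e^{2i\eps\theta}$ and $\zeta(\theta)=e^{ic\theta}$. This gives
(\ref{initial}).

\smallskip
\noindent{\it Cross-ratios:} By (\ref{edge}),
\begin{equation}\label{qab}
q(\zeta,\zeta_a,\zeta_{ab},\zeta_b)=
\frac{(a\,ww_a)(a\,w_bw_{ab})}{(b\,w_aw_{ab})(b\,ww_b)}=\frac{a^2}{b^2}.
\end{equation}
The choices $(\theta,\varphi)=(\alpha_3,\alpha_2+\alpha_3)$ and
$(0,\alpha_3)$ give the second and third equations in (\ref{cross}). The
choice $(0,\alpha_2+\alpha_3)$ gives the first, because
$q(\zeta_a,\zeta_{ab},\zeta_b,\zeta)=b^2/a^2=e^{-2i\alpha_1}$.

\smallskip
\noindent{\it Constraint:} Subtracting both sides of (\ref{qab}) from $1$
and clearing the denominator, we obtain
\begin{equation}\label{diag}
(\zeta_b-\zeta_a)(\zeta_{ab}-\zeta)=
\left(1-a^2/b^2\right)(\zeta_{ab}-\zeta_a)(\zeta_b-\zeta).
\end{equation}
Divide by $\varphi-\theta$ and let $\varphi\to\theta$. The right-hand
side tends to $2i(\zeta_{aa}-\zeta_a)(\zeta_a-\zeta)\ne0$. Hence
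$\zeta_{aa}\ne\zeta$ and
\begin{equation}\label{derivative}
\frac{\partial\zeta_a}{\partial\theta}=
2i\,\frac{(\zeta_{aa}-\zeta_a)(\zeta_a-\zeta)}{\zeta_{aa}-\zeta}.
\end{equation}
Now add the same small $s$ to all entries of a list. By (\ref{tau}), this
leaves $\tau_{\pm\eps}$ unchanged if the length is even, and multiplies
it by $e^{\pm i\eps s}$ if the length is odd. Every increment in
(\ref{edge}) is therefore multiplied by $e^{i(1+2\eps)s}=e^{ics}$, and so
is $\zeta$. Differentiation at $s=0$ yields
$$
ic\,\zeta(S)=\sum_j\frac{\partial\zeta(S)}{\partial\theta_j}.
$$
Take $S=S_{k,l,m}$ and use (\ref{derivative}) for each summand. After
division by $i$, the three groups of equal entries give the three terms
of (\ref{constraint}). In the last term two signs cancel: there are $-m$
entries, and the fraction changes sign when $z_{k,l,m+1}$ and
$z_{k,l,m-1}$ are interchanged.

\smallskip
\noindent{\it Uniqueness:} Any solution has $z_{0,0,0}=0$ by
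(\ref{constraint}), so it agrees with ours for $k+l-m\le1$. We proceed by
induction on $k+l-m$. On a coordinate axis, (\ref{constraint}) prescribes
the value of a M\"obius function of the next point. This function is not
constant, since $\zeta_a\ne\zeta$. Off the axes, (\ref{cross}) does the
same, since $\zeta,\zeta_a,\zeta_b$ are distinct for $\theta\ne\varphi$ by
(\ref{edge}) and (\ref{diag}). In both cases the next point is
determined. Q.E.D.

\medskip

\noindent{\bf Remark.} Equation (\ref{hirota}) is the Hirota, or lattice
modified KdV, equation. Its relation (\ref{edge}) to the cross-ratio
equation and to discrete power functions is well known, see
\cite{BMS,AHKM}. Solving lattice equations by determinants and the
Desnanot--Jacobi identity is also standard. The determinants (\ref{tau})
are those of a rational interpolation problem for a power function; for
the interpolation method see \cite{No,Do}. Differentiation with respect
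to the lattice parameters, and the reading of the constraint as a scaling
symmetry, go back to \cite{NHJ,NRGO}.

\section{Euclidean description of the elementary quadrilaterals}
\label{secEuc}

For $p=(k,l,m)\in Q$ write $z(p)=z_{k,l,m}$ and $w(p)=w(S_{k,l,m})$. We
call $k+l+m$ the {\it level} of $p$. It has the parity of the length of
$S_{k,l,m}$, so $w(p)>0$ at vertices of even level.

Let $e_1,e_2,e_3$ be the standard basis of ${\mathbb Z}^3$. To the six
unit steps we assign the directions
$$
\xi(e_1)=1,\qquad \xi(-e_3)=e^{i\alpha_3},\qquad
\xi(e_2)=e^{i(\alpha_2+\alpha_3)},\qquad \xi(-u)=-\xi(u).
$$
In counterclockwise order of their directions, the steps are
\begin{equation}\label{order}
e_1,\ -e_3,\ e_2,\ -e_1,\ e_3,\ -e_2,
\end{equation}
and the successive gaps are
$\alpha_3,\alpha_2,\alpha_1,\alpha_3,\alpha_2,\alpha_1$. For every edge
of $Q$, formula (\ref{edge}) becomes
\begin{equation}\label{step}
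z(p+u)-z(p)=\xi(u)\,w(p)\,w(p+u).
\end{equation}

\begin{lemma}\label{kite}
Let $(p,p+u,p+u+v,p+v)$ be a unit square of $Q$, where $p$ has even level
and $\xi(v)/\xi(u)=e^{i\omega}$ with $0<\omega<\pi$. Its image is a
nondegenerate, positively oriented kite, whose angle $\beta$ at $z(p)$
satisfies $0<\beta<2\omega$. The kite lies in the sector of angle $\beta$
with vertex $z(p)$ that runs counterclockwise from $z(p+u)$ to $z(p+v)$.
\end{lemma}

\noindent{\it Proof:} Put $\kappa=w(p+u+v)/w(p)>0$. Computing the diagonal
along both pairs of sides by (\ref{step}), we get
\begin{align*}
z(p+u+v)-z(p)&=(1+\kappa e^{i\omega})\,\bigl(z(p+u)-z(p)\bigr)\\
&=(1+\kappa e^{-i\omega})\,\bigl(z(p+v)-z(p)\bigr).
\end{align*}
Let $\beta/2=\arg(1+\kappa e^{i\omega})\in(0,\omega)$. The points $z(p+u)$
and $z(p+v)$ are then equidistant from $z(p)$, and are seen from it at
the angles $-\beta/2$ and $\beta/2$ to the diagonal. So the quadrilateral
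is the union of two nondegenerate triangles which are mirror images in
the diagonal, and both lie in the stated sector. Q.E.D.

\begin{proposition}\label{disjoint}
If two different unit squares of $Q_H$ have a common vertex, their images
have disjoint interiors.
\end{proposition}

\noindent{\it Proof:} The vertices of a unit square of $Q_H$ have levels
$0,1,0,-1$. A vertex of level $\pm1$ has at most three neighbors in
$Q_H$, and each square through it contains two of them. Hence two squares
with a common vertex always have a common vertex $p$ of level $0$. Each
is spanned at $p$ by two non-opposite steps, one raising and one lowering
the level. Such steps are consecutive in the cyclic order (\ref{order}).

If $p=0$, there are only two squares. Their sectors from Lemma \ref{kite}
follow one another, and the total angle is less than
$2\alpha_3+2\alpha_2<2\pi$. So the sectors do not overlap.

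If $p=(k,l,m)\ne0$, then $m<0$ and at most one of $k,l$ is zero. Thus at
least five of the steps (\ref{order}) lead from $p$ into $Q$. Take these
steps in cyclic order. The gaps $\omega_j$ between them add up to $2\pi$.
Each gap is one of the $\alpha_i$ or a sum of two different ones, and so
is less than $\pi$. Consecutive steps therefore span unit squares of $Q$
to which Lemma \ref{kite} applies, and these include all squares of $Q_H$
at $p$. The corresponding sectors follow one another counterclockwise and
close up, so $\sum\beta_j$ is a multiple of $2\pi$. Since
$$
0<\sum\beta_j<2\sum\omega_j=4\pi,
$$
it equals $2\pi$. The sectors, and with them the kites, have disjoint
interiors. Q.E.D.

\section{Proof of the main theorem. Loewner determinants and positivity}
\label{secPos}

It remains to prove Proposition \ref{positive}. We halve the size of the
determinant and then write it as an integral of a function of constant
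sign. For $|\eps|<1/2$ and $0<|x|<\pi$ put
$$
K_\eps(x)=\frac{\sin\left(\frac12+\eps\right)x}{\sin x},\qquad
\rho_\eps(t)=\frac{\cos\pi\eps}{2(\cosh\pi t-\sin\pi\eps)}.
$$

\begin{lemma}\label{loewner}
If the entries of $S=(y_1,\dots,y_d,x_1,\dots,x_d)\in I^{2d}$ are
distinct, then
$$
\tau_\eps(S)=\frac{\det\bigl(K_\eps(x_j-y_n)\bigr)_{j,n=1}^d}
{\det\bigl(K_0(x_j-y_n)\bigr)_{j,n=1}^d}.
$$
\end{lemma}

\noindent{\it Proof:} Write $\doteq$ for equality up to a nonzero factor
independent of $\eps$. The columns of $D_\eps(S)$ are the values of the
functions $g(\theta)e^{2i\nu\theta}$ and $h(\theta)e^{2i\nu\theta}$,
$0\le\nu<d$, where $g(\theta)=e^{-i\eps\theta}$ and
$h(\theta)=e^{i(1+\eps)\theta}$. Since $e^{2i\theta}$ is injective on $I$,
we may replace the powers $e^{2i\nu\theta}$ by the Lagrange basis
$$
L_n(\theta)=\prod_{\nu\ne n}
\frac{e^{2i\theta}-e^{2iy_\nu}}{e^{2iy_n}-e^{2iy_\nu}},\qquad n=1,\dots,d.
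$$
As $L_n(y_j)=\delta_{jn}$, this gives
\begin{align*}
D_\eps(S)&\doteq\det\begin{pmatrix}
g(y_j)\delta_{jn}&h(y_j)\delta_{jn}\\
g(x_j)L_n(x_j)&h(x_j)L_n(x_j)\end{pmatrix}\\
&=\det\Bigl(L_n(x_j)\bigl[h(x_j)g(y_n)-g(x_j)h(y_n)\bigr]\Bigr).
\end{align*}
The square bracket equals
$2i\,e^{i(x_j+y_n)/2}\sin(x_j-y_n)\,K_\eps(x_j-y_n)$. Moreover,
$L_n(x_j)\sin(x_j-y_n)$ is a product of two nonzero factors, one
depending only on $j$ and one only on $n$, because
$e^{2ix}-e^{2iy}=2i\,e^{i(x+y)}\sin(x-y)$. Hence
$D_\eps(S)\doteq\det\bigl(K_\eps(x_j-y_n)\bigr)$. Divide by the same
relation for $\eps=0$, where $D_0(S)\ne0$. Q.E.D.

\begin{lemma}\label{laplace}
For $0<|x|<\pi$ one has
$\displaystyle K_\eps(x)=\int_{-\infty}^{\infty}e^{tx}\rho_\eps(t)\,dt$.
\end{lemma}

\noindent{\it Proof:} Denote the integral by $J$, and let
$\gamma=\frac12+\eps$. Then
$\rho_\eps(t)=\frac12\sin\pi\gamma/(\cosh\pi t+\cos\pi\gamma)$. This
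function has period $2i$ and decays like $e^{-\pi|{\rm Re}\,t|}$. Its only
poles in the strip $0\le{\rm Im}\,t\le2$ are $i(1\mp\gamma)$, with
residues $\pm1/(2\pi i)$. Integration around the strip gives
$(1-e^{2ix})J=e^{i(1-\gamma)x}-e^{i(1+\gamma)x}$, that is,
$J=\sin\gamma x/\sin x$. Q.E.D.

\medskip

\noindent{\it Proof of Proposition \ref{positive}:} Suppose first that the
entries of $S$ are distinct, and name them as in Lemma \ref{loewner}. The
continuous Cauchy--Binet formula (see \cite{Ka}) states that, whenever
all products $f_jg_n$ are integrable,
$$
\det\left(\int f_j(t)g_n(t)\,dt\right)=
\int_{t_1<\dots<t_d}\det\bigl(f_j(t_n)\bigr)\det\bigl(g_j(t_n)\bigr)\,
dt_1\cdots dt_d.
$$
Take $f_j(t)=e^{tx_j}$ and $g_n(t)=e^{-ty_n}\rho_\eps(t)$. Since
$|x_j-y_n|<\pi$, Lemmas \ref{loewner} and \ref{laplace} give
\begin{equation}\label{average}
\tau_\eps(S)=
\frac{\int E(t)\,\rho_\eps(t_1)\cdots\rho_\eps(t_d)\,dt}
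{\int E(t)\,\rho_0(t_1)\cdots\rho_0(t_d)\,dt},\qquad
E(t)=\det\left(e^{t_nx_j}\right)\det\left(e^{-t_ny_j}\right),
\end{equation}
with both integrals over $t_1<\dots<t_d$.

A nontrivial real combination of $d$ exponentials with distinct real
exponents has at most $d-1$ real zeros. (Divide by one of the
exponentials, differentiate, and use Rolle's theorem and induction.)
Therefore $E$ has no zeros in the connected domain of integration, and it
keeps its sign there. So (\ref{average}) is an average of
$\prod_n\rho_\eps(t_n)/\rho_0(t_n)$ with a positive weight. Finally,
$$
\frac{\rho_\eps(t)}{\rho_0(t)}=
\frac{\cos\pi\eps\,\cosh\pi t}{\cosh\pi t-\sin\pi\eps}\ge\frac12\cos\pi\eps .
$$
This proves the inequality for distinct entries. The bound does not
depend on $S$, so by continuity it holds on all of $I^{2d}$. Q.E.D.

\medskip

\noindent{\it Proof of Theorem \ref{main}:} The condition $0<c<2$ means
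that $|\eps|<1/2$, so Proposition \ref{positive} applies to both $F$ and
$G$. By Theorem \ref{formula}, the map $z$ studied in section
\ref{secEuc} is $Z^c$. By Lemma \ref{kite} and Proposition
\ref{disjoint}, its elementary quadrilaterals are positively oriented
kites and adjacent ones have disjoint interiors. Q.E.D.

\medskip

\noindent{\bf Remark.} The tools of this section are classical. Lemma
\ref{loewner} is the passage from interpolation determinants to
determinants of divided differences used by Loewner \cite{Lo}, Lemma
\ref{laplace} is a known integral, and the sign argument is the basic one
of total positivity \cite{Ka}. For signs of Loewner determinants with
real nodes see \cite{BFJ,DY}. What we believe to be new is the formula of
Theorem \ref{formula} and the resulting application of these tools to
$Z^c$.

\section{Concluding remarks}\label{secRem}

\subsection{Radii of the circles}

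Let $N$ be odd. Replacing each $\lambda_n$ in (\ref{tau}) by
$N-1-\lambda_n$ reverses the order of the exponents and changes the sign
of $\eps$. Hence $\overline{\tau_\eps}=\tau_{-\eps}$ and $|w|=1$ on lists
of odd length. By (\ref{step}), the circle centered at $z_{k,l,m}$ has
the radius
$$
r_{k,l,m}=\frac{\tau_\eps(S_{k,l,m})}{\tau_{-\eps}(S_{k,l,m})}.
$$
The duality $c\to2-c$, $r\to1/r$ is thus the change of sign of $\eps$.
The case $d=1$ of Lemma \ref{loewner} gives
$$
r_{1,0,-1}=\frac{\sin(c\alpha_3/2)}{\sin((2-c)\alpha_3/2)},
$$
which is the initial value of the separatrix solution in \cite{AB}. That
paper also shows that no other initial value gives positive radii, and it
treats the limit $c\to2$. These results are not part of Theorem
\ref{main}, and we have not reproved them.

\subsection{Square grid and quasi-regular combinatorics}

Theorem \ref{formula} and Lemma \ref{kite} do not depend on there being
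three lattice directions. Take any $n$ distinct angles in $I$, and
evaluate $\zeta$ on the lists formed from them. The same proofs give a
solution on ${\mathbb Z}^n_+$ of the cross-ratio equations (\ref{qab})
and of the $n$-term analog of (\ref{constraint}). Each of its
quadrilaterals is a kite, oriented like the rhombus spanned by the
corresponding directions. For $n=2$ this is the square grid $Z^c$ of
\cite{AB0,A1}. For larger $n$ it is the solution from which the
quasicrystallic patterns of \cite{BMS,Bu} are obtained by restriction.

\begin{thebibliography}{99}

\bibitem{A} S.I.~Agafonov, Imbedded circle patterns with the combinatorics
of the square grid and discrete Painlev\'e equations, {\it Discrete
Comput. Geom.} {\bf 29} (2003), 305--319.

\bibitem{A1} S.I.~Agafonov, Discrete Riccati equation, hypergeometric
functions and circle patterns of Schramm type, arXiv:math/0211414.

\bibitem{AB0} S.I.~Agafonov, A.I.~Bobenko, Discrete $Z^\gamma$ and
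Painlev\'e equations, {\it Internat. Math. Res. Notices} (2000), no.~4,
165--193.

\bibitem{AB} S.I.~Agafonov, A.I.~Bobenko, Hexagonal circle patterns with
constant intersection angles and discrete Painlev\'e and Riccati
equations, arXiv:math/0301282.

\bibitem{AHKM} H.~Ando, M.~Hay, K.~Kajiwara, T.~Masuda, An explicit
formula for the discrete power function associated with circle patterns
of Schramm type, arXiv:1105.1612.

\bibitem{BFJ} R.~Bhatia, S.~Friedland, T.~Jain, Inertia of Loewner
matrices, arXiv:1501.01505.

\bibitem{BH} A.I.~Bobenko, T.~Hoffmann, Hexagonal circle patterns and
integrable systems: patterns with constant angles, {\it Duke Math. J.}
{\bf 116} (2003), 525--566.

\bibitem{BI} A.I.~Bobenko, A.~Its, The asymptotic behaviour of the
discrete holomorphic map $Z^a$ via the Riemann--Hilbert method,
arXiv:1409.2667.

\bibitem{BMS} A.I.~Bobenko, C.~Mercat, Yu.B.~Suris, Linear and nonlinear
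theories of discrete analytic functions. Integrable structure and
isomonodromic Green's function, arXiv:math/0402097.

\bibitem{Bu} U.~B\"ucking, Rigidity of quasicrystallic and
$Z^\gamma$-circle patterns, arXiv:1001.3528.

\bibitem{DY} S.A.~Denisov, M.L.~Yattselev, On AAA approximants on an
interval to Nevanlinna--Pick functions and P\'olya frequency series,
arXiv:2608.24611.

\bibitem{Do} A.~Doliwa, Non-autonomous multidimensional Toda system and
multiple interpolation problem, arXiv:2206.12502.

\bibitem{JKMN} N.~Joshi, K.~Kajiwara, T.~Masuda, N.~Nakazono, Discrete
power functions on a hexagonal lattice I: derivation of defining
equations from the symmetry of the Garnier system in two variables,
arXiv:1908.10060.

\bibitem{Ka} S.~Karlin, {\it Total Positivity}, Vol.~I, Stanford
University Press, 1968.

\bibitem{Lo} K.~L\"owner, \"Uber monotone Matrixfunktionen, {\it Math. Z.}
{\bf 38} (1934), 177--216.

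\bibitem{NHJ} F.~Nijhoff, A.~Hone, N.~Joshi, On a Schwarzian PDE
associated with the KdV hierarchy, {\it Phys. Lett. A} {\bf 267} (2000),
147--156.

\bibitem{NRGO} F.W.~Nijhoff, A.~Ramani, B.~Grammaticos, Y.~Ohta, On
discrete Painlev\'e equations associated with the lattice KdV systems and
the Painlev\'e VI equation, {\it Stud. Appl. Math.} {\bf 106} (2001),
261--314.

\bibitem{No} M.~Noumi, Pad\'e interpolation and hypergeometric series,
arXiv:1503.02147.

\bibitem{RS} B.~Rodin, D.~Sullivan, The convergence of circle packings to
the Riemann mapping, {\it J. Differential Geom.} {\bf 26} (1987),
349--360.

\bibitem{Sch} O.~Schramm, Circle patterns with the combinatorics of the
square grid, {\it Duke Math. J.} {\bf 86} (1997), 347--389.

\end{thebibliography}

\end{document}
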